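\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\cl}{{\rm cl}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
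\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Trace Expansions for the Full Affine Metaplectic Group]{Trace Expansions, Noncommutative Residues, and the Classification of Traces for the Full Affine Metaplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ quantize an arbitrary affine symplectic transformation $\gamma$ of $T^*\R^n$. For classical, possibly anisotropic, systems $A$ and $H$ of Shubin type pseudodifferential operators, with $H$ elliptic with parameter, we prove a complete expansion of $\Tr(UA(H+\tau)^{-K})$ as $\tau\to\infty$, and the corresponding results for $\Tr(UAH^{-s})$ and $\Tr(UAe^{-tH})$. The exponents are governed by a weighted dimension of the fixed point set of $\gamma$. Savin and Schrohe had treated isometric $\gamma$ and isotropic $H$ with positive scalar principal symbol.

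We also give a closed formula for the associated noncommutative residue, and we determine all traces on the algebra generated by the Shubin operators and the quantizations of any group of affine symplectic transformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The noncommutative residue of Wodzicki \cite{Wo} and Guillemin \cite{Gu1} has an algebraic and an analytic description. Algebraically, it spans the space of traces on the classical pseudodifferential operators on a closed connected manifold of dimension at least two. Analytically, it is read off from the pole at $s=0$ of $\Tr(AH^{-s})$, where $H^{-s}$ are Seeley's complex powers \cite{Se} of an auxiliary elliptic operator.

Grubb and Seeley \cite{GS1,GS2} based the analytic description on an expansion of the resolvent trace, from which the zeta function and the heat trace can be recovered. The residue appears there as the coefficient of the first logarithm. The canonical trace of Kontsevich and Vishik \cite{KV} accounts for the nonlocal coefficients, see \cite{Le,Gr}. On $\R^n$, Boggiatto and Nicola \cite{BN} constructed the residue for anisotropic operators of Shubin type.

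Savin and Schrohe \cite{SS1,SS2,SS} enlarged the Shubin algebra by the quantizations $U$ of the \emph{isometric} affine symplectic maps of $T^*\R^n$, which form the group $\C^n\rtimes {\rm U}(n)$. Their main theorem \cite[Theorem 3.2]{SS} is a full expansion of $\Tr(UA(H-\lambda)^{-K})$ for an isotropic auxiliary operator $H$ with positive scalar principal symbol. From it they obtain a residue trace for each conjugacy class. Isometry is essential to their proof, which diagonalizes the linear part and applies Mehler's formula in each variable. It excludes operators as basic as dilations, multiplication by $e^{i|x|^2/2}$, and the free Schr\"odinger propagator.

In this article $\gamma(z)=gz+w$ is \emph{any} affine symplectic map and $U$ is its quantization. The operators $A$ and $H$ are systems in the Shubin calculus with arbitrary positive integer weights $M=(M_1,\dots,M_{2n})$, so that anharmonic oscillators are admitted. The order $\fa$ of $A$ may be complex. Of $H$ we only ask that it be elliptic with parameter, of order $\fm>0$. Write $\tau=-\lambda$. If the fixed point set $\Fix\gamma$ has positive dimension, we prove that
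\begin{align}\label{exp1}
\Tr(UA(H+\tau)^{-K})&\sim\sum_{j=0}^\infty c_j\,\tau^{(d_M+\fa-j)/\fm-K}\\
&\quad+\sum_{j=0}^\infty\binom{-K}{j}\Big(\frac{\res_U(AH^j)}{\fm}\ln\tau+\TR_U(AH^j)\Big)\tau^{-K-j}.\nonumber
\end{align}
The functionals $\res_U$ and $\TR_U$ are explicit and do not involve $H$. The number $d_M$ is the least total weight of a set of standard coordinates that parametrizes $\Fix\gamma$, and it cannot be lowered. In the isotropic case $d_M=\dim\Fix\gamma$, which may now be odd. In the anisotropic case $d_M$ also depends on the position of $\Fix\gamma$.

If $\gamma$ has at most one fixed point, then
\begin{equation}\label{exp2}
\Tr(UA(H+\tau)^{-K})\sim\sum_{j=0}^\infty\binom{-K}{j}\TR_U(AH^j)\,\tau^{-K-j}.
\end{equation}
For an isolated fixed point this says that the fractional powers and logarithms allowed by \cite[Theorem 3.2(c)]{SS} do not occur. For maps without fixed points it corrects \cite[Theorem 3.2(d)]{SS}, which asserts rapid decay; see Remark \ref{rem:d}.

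We then turn to the algebraic description. For an arbitrary group $G$ of affine symplectic maps, let $\scrA_G$ be the algebra of operators generated by the quantizations of its elements and the classical isotropic Shubin operators of integer order. Theorem \ref{thm:traces} determines all traces on $\scrA_G$. A conjugacy class contributes none if $\Fix\gamma$ has at most one point, and exactly one, the residue, if $\dim\Fix\gamma\ge2$. If $\Fix\gamma$ is a line, it contributes two or one, according as the centralizer of $\gamma$ preserves the orientation of the line or not. For $G\subset\C^n\rtimes{\rm U}(n)$ it follows that the localized residues of \cite{SS} account for all traces on $\scrA_G$.

The proofs rest on an exact formula, Proposition \ref{prop:trace}, which turns $\Tr(UA)$ into an integral over $\ker(g-1)$ without using a normal form for $g$. Its source is the known representation of a metaplectic operator as a Gaussian superposition of Heisenberg--Weyl operators. That representation goes back to Howe's work on the Weil representation, cf.\ \cite{Ho}; see Aubert and Przebinda \cite{AP} for the general case and de Gosson \cite{dG} for $\det(g-1)\neq0$. Our treatment of the parameter is a reduced version of the calculus of Grubb and Seeley.

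On closed manifolds, the nearest results are Guillemin's residue traces for Fourier integral operators under clean intersection hypotheses \cite{Gu2} (see also Hartung and Scott \cite{HS}), Dave's classification of traces for finite group actions \cite{Da}, and Perrot's residues for nonisometric diffeomorphisms \cite{Pe}. Twisted traces on the polynomial Weyl algebra are known from \cite{AFLS,Pi} for diagonalizable $g$. On $\R^n$ we know of no earlier trace expansion of this kind for general $g\in\Sp(2n,\R)$, and of no earlier classification of the traces on $\scrA_G$. Nonlinear canonical transformations are not considered here.

{\bf Structure of the article.} Section \ref{sec:classes} fixes the operator classes. The expansions \eqref{exp1} and \eqref{exp2} are proved in Section \ref{sec:res}, and Section \ref{sec:heat} draws the consequences for zeta functions and heat traces. Section \ref{sec:traces} contains the residue formula and the classification of traces. The parameter-dependent symbols are developed in the appendix, which uses only Section \ref{sec:classes} and the hypothesis \eqref{ell} on $H$.

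\section{Operator Classes}\label{sec:classes}

\subsection*{Anisotropic Shubin type operators}
Let $V=T^*\R^n=\R^{2n}$, with points $z=(x,\xi)$ and symplectic form $\sigma(z,z')=\xi x'-x\xi'$. Fix positive integers $M_1,\dots,M_{2n}$ with a common multiple $L$, and put $|M|=\sum M_j$ and
$$\delta_tz=(t^{M_j}z_j)_j,\qquad \rho(z)=\Big(\sum z_j^{2L/M_j}\Big)^{1/2L},\qquad \Lambda=(1+\rho^{2L})^{1/2L}.$$
Homogeneity always refers to the dilations $\delta_t$. Since $\Lambda$ is comparable to $1+\sum|z_j|^{1/M_j}$, we have
\begin{equation}\label{peetre}
\Lambda(z+y)^s\le C_s\Lambda(z)^s\langle y\rangle^{|s|},\qquad s\in\R.
\end{equation}

Let $E$ be a finite-dimensional Hermitian space. For $s\in\C$, the Fr\'echet space $S^s$ consists of the smooth functions $a:V\to{\rm End}\,E$ with
$$|\partial^\alpha a|\le C_\alpha\Lambda^{\re s-M\cdot\alpha}\quad\text{for all }\alpha.$$
Each derivative lowers the order by at least one. Fix a smooth function $0\le\chi\le1$ that vanishes near $0$ and equals $1$ for $\rho\ge1$. Multiplication by $1-\chi\circ\delta_{1/k}$ shows that every $a\in S^s$ is the limit in $S^{s+\epsilon}$, for each $\epsilon>0$, of a sequence of Schwartz functions bounded in $S^s$. We refer to this as \emph{density}.

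A symbol $a$ is classical, $a\in S^\fa_\cl$, if there are smooth functions $a_{\fa-j}$ on $V\setminus0$, homogeneous of degree $\fa-j$, with $a-\chi\sum_{j<N}a_{\fa-j}\in S^{\fa-N}$ for all $N$. We write $\op a$ for the \emph{Weyl} quantization of $a$ and $\Psi^\fa_\cl=\op S^\fa_\cl$. The isotropic case $M=(1,\dots,1)$ is Shubin's calculus \cite{Sh}; it contains $H_0=\frac12(|x|^2-\Delta)$. For $n=1$ and $M=(1,2)$, the operator $-\partial_x^2+x^4$ is elliptic of order $4$.

The metric $\sum\Lambda^{-2M_j}dz_j^2$ is slowly varying and, by \eqref{peetre}, temperate. Its Planck function is at most $\Lambda^{-2}$. Hence we have the following facts.

\begin{itemize}
\item[(W1)] The Weyl product $\#:S^s\times S^{s'}\to S^{s+s'}$ is continuous, and
$$(a,b)\mapsto a\#b-\sum_{k<N}\frac1{k!}\Big(\frac i2\sigma(D_z,D_{z'})\Big)^ka(z)b(z')\Big|_{z'=z}$$
is continuous with values in $S^{s+s'-2N}$ \cite[Theorem 18.5.4]{H}.
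\item[(W2)] The map $\op$ is continuous from $S^0$ to the bounded operators on $L^2(\R^n,E)$ \cite[Theorem 18.6.3]{H}. For $\re s<-|M|$ it is continuous from $S^s$ to the trace class, because the trace norm of $\op a$ is bounded by the $L^1$-norms of finitely many derivatives of $a$ \cite[Chapter 9]{DS}.
\end{itemize}

\subsection*{Heisenberg--Weyl operators}
For $v\in V$ let $T_v=\op(e^{i\sigma(v,\cdot)})$. Then
\begin{equation}\label{HW}
T_vT_{v'}=e^{i\sigma(v,v')/2}T_{v+v'},\qquad T_{-v}\op(a)T_v=\op(a(\cdot+v)).
\end{equation}
For a Schwartz symbol $a$,
\begin{equation}\label{FT}
\Tr(T_v\op a)=(2\pi)^{-n}\tr\hat a(v),\qquad \hat a(v)=\int e^{i\sigma(v,z)}a(z)\,dz,
\end{equation}
where $\tr$ is the trace on ${\rm End}\,E$.

\subsection*{Affine metaplectic operators}
Let $\gamma(z)=gz+w$ with $g\in\Sp(2n,\R)$ and $w\in V$. By \cite[Theorem 18.5.9]{H} there is a unitary operator $U$ on $L^2(\R^n)$, unique up to a phase, which is an automorphism of $\scrS$ and $\scrS'$ and satisfies
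\begin{equation}\label{egorov}
U^{-1}\op(a)U=\op(a\circ\gamma).
\end{equation}
We call $U$ a quantization of $\gamma$ and let it act as the identity on $E$. We can write $U=T_wU_g$, where $U_g$ quantizes $g$, and we have $U_gT_v=T_{gv}U_g$. The operators of \cite{SS} are those with $g\in{\rm U}(n)$.

Put
$$F=\ker(g-1),\qquad d=\dim F,\qquad Y=(g-1)V.$$
Then $Y$ is the $\sigma$-orthogonal space of $F$. Thus $\gamma$ has a fixed point if and only if $\sigma(w,\cdot)$ vanishes on $F$, and then $\Fix\gamma$ is a translate of $F$. The bilinear form
$$\beta(y,y')=\sigma(y,(g-1)y')$$
is well defined and nondegenerate on $V/F$. Let $dy$ be the Lebesgue measure on $V/F$ for which $|\det\beta|=1$ in a basis of unit volume, and define the measure $df$ on $F$ by $dz=df\,dy$. This is the linear model of the density on a clean fixed point set in \cite{DG}.

\begin{definition}\label{def:dM}
The \emph{weighted dimension} $d_M$ of $F$ is the minimum of $\sum_{j\in I}M_j$ over all sets $I\subset\{1,\dots,2n\}$ such that the coordinates $z_j$, $j\in I$, restrict to a basis of $F^*$.
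\end{definition}

\section{The Resolvent Expansion}\label{sec:res}

Let $0<\vartheta<\pi$ and
$$\Sigma=\{\tau\in\C\setminus0:|\arg\tau|\le\vartheta\},\qquad\Sigma_R=\{\tau\in\Sigma:|\tau|\ge R\}.$$
We fix $H=\op h\in\Psi^\fm_\cl$, $\fm>0$, such that
\begin{equation}\label{ell}
h_\fm(z)+\tau\ \text{ is invertible for all }z\ne0,\ \tau\in\Sigma\cup\{0\}.
\end{equation}
By Theorem \ref{thm:param} there is an $R$ such that $H+\tau$ is invertible for $\tau\in\Sigma_R$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $U$ quantize an affine symplectic map $\gamma$. Let $A=\op a\in\Psi^\fa_\cl$ with $\fa\in\C$, and let $K\ge1$ be an integer with $\re\fa-K\fm<-|M|$.
\begin{enumerate}
\item On the resolvent set of $-H$, the function $\tau\mapsto UA(H+\tau)^{-K}$ is holomorphic with values in the trace class.
\item If $\gamma$ has more than one fixed point, then \eqref{exp1} holds as $\tau\to\infty$, uniformly in $\Sigma$. Each $c_j$ depends on only finitely many homogeneous components of $a$ and $h$.
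\item If, in the situation of {\rm(b)}, $\re\fa+d_M>0$, then $c_0$ is given by \eqref{c0}. In particular $c_0\neq0$ if $A=1$ and $h_\fm$ is positive definite.
\item If $\gamma$ has at most one fixed point, then \eqref{exp2} holds as $\tau\to\infty$, uniformly in $\Sigma$.
\item The functionals $\res_U$ and $\TR_U$, defined in \eqref{TRosc} and \eqref{defres}, are independent of $H$ and $K$. On operators $B$ whose order has real part less than $-|M|$, we have $\res_UB=0$ and $\TR_UB=\Tr(UB)$.
\end{enumerate}
\end{theorem}

For (a), write
$$A(H+\tau)^{-K}=A(H+R)^{-K}\big(1+(R-\tau)(H+\tau)^{-1}\big)^K$$
and apply (W2). The other statements will follow from Steps 1--7 below.

\subsubsection*{Step $1$. Decomposition of $U_g$ into Heisenberg--Weyl operators}
The next formula is known, see \cite{AP}. We include a proof in our normalization.

\begin{lemma}\label{lem:howe}
There is a constant $\omega$ with $|\omega|=1$ such that, weakly on $\scrS(\R^n)$,
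$$U_g=\omega(2\pi)^{d/2-n}\int_{V/F}e^{i\beta(y,y)/2}\,T_{(g-1)y}\,dy.$$
\end{lemma}

\begin{proof}
By \eqref{HW} the integrand equals $T_{gy}T_{-y}$. Its matrix coefficients between Schwartz functions are Schwartz functions on $V/F$. So the integral defines a continuous operator $X:\scrS\to\scrS'$. A translation of $y$ gives $T_{gv}XT_{-v}=X$ for all $v$. Hence $U_g^{-1}X$ commutes with all $T_v$, its Weyl symbol is constant, and $X=cU_g$ for some $c\in\C$. Now
$$\bar c=X^*U_g=\int T_yT_{-gy}U_g\,dy=\int T_yU_gT_{-y}\,dy.$$
Multiply by $c$ and use $T_yT_vT_{-y}=e^{i\sigma(y,v)}T_v$. This gives
$$|c|^2=\int\Big(\int e^{i\beta(y,y')}\,T_{gy'}T_{-y'}\,dy'\Big)dy=(2\pi)^{2n-d},$$
by Fourier inversion applied to the matrix coefficients.
\end{proof}

\subsubsection*{Step $2$. An exact formula for the trace}
Choose a real quadratic form $Q$ on $V$ with $Q((g-1)y)=\frac12\beta(y,y)$. Define an operator $\cL$ by
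\begin{equation}\label{defL}
\widehat{\cL b}=iQ\,\hat b.
\end{equation}
It is a homogeneous second order differential operator with constant imaginary coefficients. The Fourier multipliers $e^{t\cL}$, $t\in\R$, act on $\scrS(V)$ and $\scrS'(V)$.

\begin{proposition}\label{prop:trace}
There are $z_0\in V$ and $\omega\in\C$, $|\omega|=1$, such that for all Schwartz symbols $b$
\begin{equation}\label{exact}
\Tr(U\op b)=\omega(2\pi)^{-d/2}\int_Fe^{i\sigma(w,f)}\tr\,(e^{\cL}b)(z_0+f)\,df.
\end{equation}
If $\gamma$ has fixed points, then $e^{i\sigma(w,f)}=1$, and $z_0$ may be taken to be any one of them.
\end{proposition}

\begin{proof}
Lemma \ref{lem:howe}, \eqref{HW} and \eqref{FT} give, with $v=(g-1)y$,
$$\Tr(T_wU_g\op b)=\omega(2\pi)^{d/2-2n}\int_{V/F}e^{iQ(v)+i\sigma(w,v)/2}\tr\hat b(w+v)\,dy.$$
Indeed, this holds when $\op b$ has finite rank, and both sides are continuous in $b\in\scrS$.

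The function $v\mapsto Q(v)+\frac12\sigma(w,v)-Q(w+v)$ is affine. So it equals $c-\sigma(w+v,z_0)$ for some $c\in\R$ and $z_0\in V$. The integrand is therefore $e^{ic}\tr\hat b_1(w+v)$, where $b_1=(e^\cL b)(z_0+\cdot)$. Fourier inversion on $V/F$ yields
$$\int_{V/F}\hat b_1(w+(g-1)y)\,dy=(2\pi)^{2n-d}\int_Fe^{i\sigma(w,f)}b_1(f)\,df.$$
Absorbing $e^{ic}$ in $\omega$, we get \eqref{exact}. For $w=0$ we may take $z_0=0$. If $z_0$ is a fixed point of $\gamma$, then $T_{-z_0}UT_{z_0}$ quantizes $g$, and the last assertion follows from the case $w=0$ and \eqref{HW}.
\end{proof}

\subsubsection*{Step $3$. The action of $e^\cL$ on symbols}

\begin{lemma}\label{lem:gauss}
For all $s$ and $N\ge0$, the map $e^\cL-\sum_{k<N}\cL^k/k!$ is continuous from $S^s$ to $S^{s-2N}$. The same holds with $-\cL$ in place of $\cL$.
\end{lemma}

\begin{proof}
We may take $s$ real. Diagonalizing $Q$, we write $\cL$ as a sum of operators $\pm\frac i2\partial_y^2$ with $y\in V$. For $b\in\scrS$ and $0\le t\le1$,
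$$e^{\pm it\partial_y^2/2}b(z)=\frac{e^{\mp i\pi/4}}{\sqrt{2\pi}}\int_\R e^{\pm i\eta^2/2}\,b(z+\sqrt t\,\eta y)\,d\eta.$$
The operator $(1+\eta^2)^{-1}(1\mp i\eta\partial_\eta)$ reproduces the exponential. After $l$ integrations by parts with it, the integrand is bounded by
$$C\langle\eta\rangle^{-l}\sum_{k\le l}|\partial_y^kb(z+\sqrt t\,\eta y)|\le C\|b\|\,\langle\eta\rangle^{|s|-l}\Lambda(z)^s.$$
Here we used \eqref{peetre}, and $\|b\|$ is a seminorm in $S^s$. Take $l>|s|+1$ and apply the same estimate to the derivatives of $b$. By density, the operators $e^{t\cL}$, $0\le t\le1$, are equicontinuous on $S^s$. This settles $N=0$. For $N\ge1$ the map in question equals
$$\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,e^{t\cL}\cL^N\,dt,$$
and $\cL^N$ lowers the order by at least $2N$.
\end{proof}

\subsubsection*{Step $4$. Restriction to $z_0+F$}
In general $F$ is not invariant under $\delta_t$, so restriction destroys homogeneity. Choose a set $I$ attaining the minimum in Definition \ref{def:dM}, and use $u=(f_j)_{j\in I}\in\R^d$ as coordinates on $F$. We give $u_j$ the weight $M_j$, define $S^s(\R^d)$ accordingly, and let $du$ be the multiple of Lebesgue measure corresponding to $df$. Symbols in $S^s(\R^d)$ are integrable for $\re s<-d_M$.

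The space $z_0+F$ is parametrized by
$$\iota(u)_k=z_{0,k}+\sum_{j\in I}c_{kj}u_j,\qquad k=1,\dots,2n.$$
If $k\notin I$ and $c_{kj}\neq0$, then replacing $j$ by $k$ in $I$ gives another coordinate system on $F$. Minimality of $I$ therefore implies
\begin{equation}\label{weights}
c_{kj}\ne0\ \Longrightarrow\ M_j\le M_k.
\end{equation}
Put $\iota_0(u)_k=\sum_{j\in I,\,M_j=M_k}c_{kj}u_j$ and $\iota_1=\iota-\iota_0$. Then $\iota_0$ is injective and commutes with the dilations; its range is $\lim_{t\to\infty}\delta_t^{-1}F$. The $k$-th component of $\iota_1$ is a polynomial of weighted degree at most $M_k-1$.

\begin{lemma}\label{lem:restr}
For all $s$ and $N\ge0$, the map
$$b\mapsto b\circ\iota-\sum_{|\alpha|<N}\frac{\iota_1^\alpha}{\alpha!}\,(\partial^\alpha b)\circ\iota_0$$
is continuous from $S^s$ to $S^{s-N}(\R^d)$.
\end{lemma}

\begin{proof}
Uniformly for $0\le t\le1$, the function $\Lambda((\iota_0+t\iota_1)(u))$ is comparable to $1+\sum_{j\in I}|u_j|^{1/M_j}$. The upper bound follows from \eqref{weights}. The lower bound holds because the components with index in $I$ are $u_j+tz_{0,j}$. By \eqref{weights} again, the chain rule turns $\partial_{u_j}$ into derivatives $\partial_{z_k}$ with $M_k\ge M_j$. So the maps $b\mapsto b\circ(\iota_0+t\iota_1)$ are equicontinuous from $S^s$ to $S^s(\R^d)$. Now apply Taylor's formula in $t$ with integral remainder, and note that $\iota_1^\alpha$ has weighted degree at most $M\cdot\alpha-|\alpha|$.
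\end{proof}

Since $d_M\le|M|$, Lemmas \ref{lem:gauss} and \ref{lem:restr}, (W2) and density extend \eqref{exact} to all $b\in S^s$ with $\re s<-|M|$.

\subsubsection*{Step $5$. Maps with at most one fixed point}
Here the right hand side of \eqref{exact} extends to a functional that is continuous on \emph{every} $S^s$, namely
\begin{equation}\label{TRosc}
\TR_U(\op b)=\omega(2\pi)^{-d/2}\int_Fe^{i\sigma(w,f)}\tr\big((i\partial_{f_0})^Ne^\cL b\big)(z_0+f)\,df.
\end{equation}
If there is exactly one fixed point, then $F=0$; we take $N=0$, and the integral is a point evaluation. If there is none, we choose $f_0\in F$ with $\sigma(w,f_0)=1$ and an integer $N\ge0$ with $N>\re s+d_M$. Integration by parts shows that the value does not depend on $N$ and agrees with \eqref{exact} for $\re s<-|M|$. In both cases we set $\res_U=0$.

Let $q$ belong to the class $\cC^{\fa,K}$ of Definition \ref{def:C}. Then $q\sim\sum q_{[j]}\tau^{-K-j}$ in the sense of Definition \ref{def:W}, and the continuity of $\TR_U$ gives
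\begin{equation}\label{gen2}
\Tr(U\op q(\tau))\sim\sum_{j\ge0}\TR_U(\op q_{[j]})\,\tau^{-K-j}.
\end{equation}

\subsubsection*{Step $6$. The homogeneous terms}
From now on $\gamma$ has a fixed point $z_0$ and $d\ge1$. Put
$$\cR b=\omega(2\pi)^{-d/2}\tr\,(e^\cL b)\circ\iota,\qquad\text{so that}\quad\Tr(U\op b)=\int_{\R^d}\cR b\,du$$
for $b\in S^s$, $\re s<-|M|$. By Lemmas \ref{lem:gauss} and \ref{lem:restr},
\begin{equation}\label{Rexp}
\cR b=\omega(2\pi)^{-d/2}\sum_{k,|\alpha|<N}\frac{\iota_1^\alpha}{k!\,\alpha!}\tr\,(\partial^\alpha\cL^kb)\circ\iota_0+\cR_Nb,
\end{equation}
where $\cR_N:S^s\to S^{s-N}(\R^d)$ is continuous for every $s$. Each summand other than the one with $k=|\alpha|=0$ lowers the order by at least $2k+|\alpha|\geq 1$. In particular $\cR$ preserves classical symbols.

Let $\rho'=\rho\circ\iota_0$ and $\mathbb S=\{\rho'=1\}$. In the polar coordinates $u=\delta_t\theta$, $\theta\in\mathbb S$, we have $du=t^{d_M-1}dt\,d\theta$ for a smooth positive measure $d\theta$. For a classical symbol $\phi$ on $\R^d$ let $\Res\phi=\int_{\mathbb S}\phi_{-d_M}d\theta$, which is zero if there is no component of degree $-d_M$. Let $\fp\phi$ be the constant term in the expansion of $\int_{\rho'\le T}\phi\,du$ in powers of $T$ and $\ln T$ as $T\to\infty$. We define
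\begin{equation}\label{defres}
\res_U(\op b)=\Res\cR b,\qquad\TR_U(\op b)=\fp\cR b.
\end{equation}
The finite part refers to the choices made above, which we keep fixed.

\begin{lemma}\label{lem:hom}
Let $P$ be a monomial on $\R^d$ of weighted degree $k$, let $e$ be elementary of type $(s-k,K)$ in the sense of Definition {\rm\ref{def:C}}, and put $\phi=P\tr(e\circ\iota_0)$. Suppose that $\kappa=(s+d_M)/\fm$ satisfies $\re\kappa<K$. Then
$$\int\phi(u,\tau)\,du\sim C\tau^{\kappa-K}+\sum_{j\ge0}\Big(\frac{\Res\phi_{[j]}}\fm\ln\tau+\fp\phi_{[j]}\Big)\tau^{-K-j},$$
where $C$ depends only on the values of $\phi$ for $u\in\mathbb S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C}(a), $\phi\in W^{s,K}(\R^d)$. So the integral over $\rho'\le1$ has the expansion $\sum_j\tau^{-K-j}\int_{\rho'\le1}\phi_{[j]}\,du$.

Let $\Theta(\tau)=\int_{\mathbb S}\phi(\theta,\tau)\,d\theta$. By \eqref{ell}, $\Theta$ is holomorphic near $\Sigma\cup\{0\}$. For large $|\tau|$ it is the sum of the convergent series $\sum_j\Theta_j\tau^{-K-j}$, where $\Theta_j=\int_{\mathbb S}\phi_{[j]}\,d\theta$. Homogeneity and the substitution $\eta=t^{-\fm}\tau$ give
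$$\int_{\rho'\ge1}\phi\,du=\int_1^\infty t^{\fm(\kappa-K)-1}\Theta(t^{-\fm}\tau)\,dt=\frac{\tau^{\kappa-K}}\fm\int_0^\tau\eta^{K-\kappa-1}\Theta(\eta)\,d\eta.$$
The last integral is a primitive of $\tau^{K-\kappa-1}\Theta(\tau)$ on $\Sigma$. For large $|\tau|$ it differs from the termwise primitive by a constant, which we call $\fm C$. Therefore
$$\int_{\rho'\ge1}\phi\,du=C\tau^{\kappa-K}-\sum_{j\neq-\kappa}\frac{\Theta_j\,\tau^{-K-j}}{s+j\fm+d_M}+\sum_{j=-\kappa}\frac{\Theta_j}\fm\,\tau^{-K-j}\ln\tau,$$
where the last sum has at most one term.

On $\rho'\ge1$ the function $\phi_{[j]}$ is homogeneous of degree $s+j\fm$. For $j\ne-\kappa$, its residue is zero and the finite part of its integral over $\rho'\ge1$ is $-\Theta_j/(s+j\fm+d_M)$. For $j=-\kappa$, its residue is $\Theta_j$ and that finite part is zero. Adding the two regions proves the lemma.
\end{proof}

If $\re\kappa>0$, we may let $\tau\to+\infty$ in the primitive and find
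\begin{equation}\label{Cconst}
C=\frac1\fm\int_0^\infty\eta^{K-\kappa-1}\Theta(\eta)\,d\eta=\int_{\R^d}\phi^{\rm hom}(u,1)\,du.
\end{equation}
Here $\phi^{\rm hom}$ is the extension of $\phi$ from $\rho'\ge1$ to $u\ne0$ that is jointly homogeneous in $(u,\tau)$.

\subsubsection*{Step $7$. Summation}

\begin{proposition}\label{prop:gen}
Let $q\in\cC^{\fa,K}$ with $\re\fa-K\fm<-|M|$. Then
\begin{align*}
\Tr(U\op q(\tau))&\sim\sum_{j\ge0}c_j\tau^{(d_M+\fa-j)/\fm-K}\\
&\quad+\sum_{j\ge0}\Big(\frac{\res_U(\op q_{[j]})}\fm\ln\tau+\TR_U(\op q_{[j]})\Big)\tau^{-K-j}.
\end{align*}
\end{proposition}

\begin{proof}
Given $J$, choose $N$ with $\re\fa-N+J\fm<-d_M$. Insert the expansion of $q$ from Definition \ref{def:C} in \eqref{Rexp}. By Lemmas \ref{lem:W} and \ref{lem:C},
$$\cR q=\sum_{i<N}\phi_i+\psi,\qquad\psi\in W^{\fa-N,K}(\R^d).$$
Here $\phi_i$ is a finite linear combination of functions as in Lemma \ref{lem:hom} with $s=\fa-i$, and it does not depend on $N$. By the choice of $N$,
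$$\int\psi\,du=\sum_{j<J}\tau^{-K-j}\int\psi_{[j]}\,du+O(|\tau|^{-K-J}).$$
For $j<J$ we have $\Res\psi_{[j]}=0$ and $\fp\psi_{[j]}=\int\psi_{[j]}\,du$. Now apply Lemma \ref{lem:hom} to the $\phi_i$, let $c_i$ be the resulting constant $C$, and use $\sum_i(\phi_i)_{[j]}+\psi_{[j]}=\cR(q_{[j]})$. Since $J$ was arbitrary, the expansion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:param}, the symbol $q$ of $A(H+\tau)^{-K}$ lies in $\cC^{\fa,K}$, and $\op q_{[j]}=\binom{-K}jAH^j$. So (d) follows from \eqref{gen2}, and (b) from Proposition \ref{prop:gen}; note that on $\mathbb S$ each $\phi_i$ is built from finitely many homogeneous components of $a$ and $h$. The leading term of $q$ equals $a_\fa(h_\fm+\tau)^{-K}$ on $\rho\ge1$. Hence \eqref{Cconst} gives, for $\re\fa+d_M>0$,
\begin{equation}\label{c0}
c_0=\omega(2\pi)^{-d/2}\int_{\R^d}\tr\big(a_\fa(h_\fm+1)^{-K}\big)(\iota_0u)\,du.
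\end{equation}
This proves (c). Part (e) is clear from the definitions and \eqref{exact}.
\end{proof}

\begin{remark}\label{rem:d}
According to \cite[Theorem 3.2(d)]{SS}, the resolvent trace is $O(|\tau|^{-\infty})$ if $\gamma$ has no fixed point. This fails in general. If $w\ne0$ and $A$ is the orthogonal projection onto the ground state of $H_0$, then
$$\Tr(T_wA(H_0+\tau)^{-K})=e^{-|w|^2/4}(n/2+\tau)^{-K}.$$
By \eqref{exp2}, rapid decay holds exactly when all $\TR_U(AH^j)$ vanish. By \eqref{TRosc}, this is the case if $\gamma$ has no fixed point and the symbols of $A$ and $H$ are polynomials. The conclusion drawn in \cite{SS} that the zeta function has no poles remains true; see Theorem \ref{thm:zeta}(b).
\end{remark}

\section{Zeta Functions and Heat Trace Expansions}\label{sec:heat}

We keep the notation of Theorem \ref{thm:main} and set $\kappa_j=(d_M+\fa-j)/\fm$. The passage from the resolvent to complex powers and to the heat semigroup is that of Grubb and Seeley \cite{GS2}.

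\begin{theorem}\label{thm:zeta}
Suppose that $H+\tau$ is invertible for all $\tau\ge0$. Then $\zeta(s)=\Tr(UAH^{-s})$ is holomorphic for large $\re s$ and extends meromorphically to $\C$.
\begin{enumerate}
\item All poles are simple and lie among the points $\kappa_j$. The residue at $s=0$ is $\fm^{-1}\res_UA$.
\item If $\gamma$ has at most one fixed point, then $\zeta$ is entire, and $\zeta(-j)=\TR_U(AH^j)$ for $j=0,1,\ldots$.
\item If $\vartheta>\pi/2$ and $H+\tau$ is invertible on all of $\Sigma$, then $\Gamma(s)\zeta(s)$ decays exponentially as $|\im s|\to\infty$, uniformly in vertical strips.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<\re s<K$ the complex powers are given by
$$H^{-s}=\frac{\Gamma(K)}{\Gamma(K-s)\Gamma(s)}\int_0^\infty\tau^{K-s-1}(H+\tau)^{-K}d\tau.$$
Fix $\nu>\max\{0,(\re\fa+|M|)/\fm\}$ and take $K>\nu$. By Lemma \ref{lem:C}(c) and (W2), the trace norm of $A(H+\tau)^{-K}$ is $O(|\tau|^{\nu-K})$. Hence for $\nu<\re s<K$
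\begin{equation}\label{mellin}
\frac{\Gamma(K-s)\Gamma(s)}{\Gamma(K)}\,\zeta(s)=\int_0^\infty\tau^{K-s-1}\Tr(UA(H+\tau)^{-K})\,d\tau.
\end{equation}
The integral over $[0,1]$ is holomorphic for $\re s<K$. In the integral over $[1,\infty)$ we insert \eqref{exp1} or \eqref{exp2}. A term $\tau^{\kappa-K}$ contributes $(s-\kappa)^{-1}$, and a term $\tau^{-K-j}\ln\tau$ contributes $(s+j)^{-2}$. The latter occurs only if $\res_U(AH^j)\neq0$, which forces $-j$ to be one of the $\kappa_i$. Since $K$ is arbitrarily large and
$$\Res_{s=-j}\frac{\Gamma(K-s)\Gamma(s)}{\Gamma(K)}=\binom{-K}j,$$
we obtain (a) and (b).

For (c), rotate the ray in \eqref{mellin} to $\arg\tau=\mp\vartheta$ for $\pm\im s>0$, and continue in $s$ as before. The right hand side is then $O(e^{-\vartheta|\im s|})$, while $1/\Gamma(K-s)$ is bounded by $e^{\pi|\im s|/2}$ times a power of $|\im s|$.
\end{proof}

\begin{theorem}\label{thm:heat}
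Suppose that $\vartheta>\pi/2$. Then $UAe^{-tH}$ is of trace class for $t>0$, and the following holds as $t\to0^+$.
\begin{enumerate}
\item If $\gamma$ has more than one fixed point, then for suitable constants $\tilde c_j$ and $\tilde c_j''$
$$\Tr(UAe^{-tH})\sim\sum_{j\ge0}\tilde c_jt^{-\kappa_j}+\sum_{j\ge0}\frac{(-t)^j}{j!}\Big(\tilde c_j''-\frac{\res_U(AH^j)}\fm\ln t\Big).$$
For $\re\kappa_0>0$ we have $\tilde c_0=\omega(2\pi)^{-d/2}\int\tr(a_\fa e^{-h_\fm})(\iota_0u)\,du$.
\item Otherwise $\Tr(UAe^{-tH})\sim\sum_{j\ge0}(-t)^j\TR_U(AH^j)/j!$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathscr C$ be the boundary of $\Sigma_{\max\{R,1/t\}}$, run from $\infty e^{-i\vartheta}$ to $\infty e^{i\vartheta}$. Then
$$e^{-tH}=\frac{\Gamma(K)\,t^{1-K}}{2\pi i}\int_{\mathscr C}e^{t\tau}(H+\tau)^{-K}d\tau,$$
and after composition with $UA$ the integral converges in trace norm. By Hankel's formula, this transform takes $\tau^{\kappa-K}$ to $\Gamma(K)t^{-\kappa}/\Gamma(K-\kappa)$. Differentiation in $\kappa$ gives the transform of the logarithmic terms. A remainder $O(|\tau|^{-K-J})$ becomes $O(t^J)$. This yields both expansions. By homogeneity and analytic continuation, $c_0\tau^{\kappa_0-K}$ is the right hand side of \eqref{c0} with $h_\fm+\tau$ in place of $h_\fm+1$. Transforming under the integral sign gives $\tilde c_0$.
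\end{proof}

\begin{example}\label{ex:shear}
Let $n=1$. Multiplication by $e^{ix^2/2}$ quantizes the shear $(x,\xi)\mapsto(x,\xi+x)$. Here $F$ is the $\xi$-axis, $df=d\xi$, $\cL=\frac i2\partial_x^2$, and $\omega=e^{i\pi/4}$. For $e^{-i\partial_x^2/2}$ the roles of $x$ and $\xi$ are exchanged. With $H=-\partial_x^2+x^4$ and $M=(1,2)$, the weighted dimensions are $2$ and $1$, respectively. The leading terms are
\begin{align*}
\Tr(e^{ix^2/2}e^{-tH})&\sim e^{i\pi/4}(2t)^{-1/2},\\
\Tr(e^{-i\partial_x^2/2}e^{-tH})&\sim e^{i\pi/4}\sqrt{2/\pi}\;\Gamma(5/4)\,t^{-1/4}.
\end{align*}
Thus two conjugate symplectic maps can produce different exponents.
\end{example}

\section{The Noncommutative Residue and the Classification of Traces}\label{sec:traces}

In this section $M=(1,\dots,1)$, $E=\C$, $S_\cl=\bigcup_{k\in\Z}S^k_\cl$, and $\Psi=\op S_\cl$. By \eqref{egorov}, the space $\Psi_\gamma=U\Psi=\Psi U$ depends only on $\gamma$, and $\Psi_\gamma\Psi_\eta\subset\Psi_{\gamma\eta}$. Every $\Psi_\gamma$ contains the space $\Psi^{-\infty}=\op\scrS(V)$ of smoothing operators, and $U\Psi^{-\infty}=\Psi^{-\infty}$.

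\begin{definition}
For $D=UA\in\Psi_\gamma$ let $\res_\gamma D=\res_UA$. If $\gamma$ has at most one fixed point, let $\TR_\gamma D=\TR_UA$. A \emph{twisted trace} is a linear functional on $\Psi_\gamma$ that vanishes on $[B,D]$ for all $B\in\Psi$ and $D\in\Psi_\gamma$. We write $\cT_\gamma$ for the space of twisted traces. No continuity is required.
\end{definition}

By Theorem \ref{thm:main}, $\res_\gamma D$ is twice the coefficient of $\tau^{-K}\ln\tau$ in the expansion of $\Tr(D(H_0+\tau)^{-K})$. Where it is defined, $\TR_\gamma D$ is the coefficient of $\tau^{-K}$. So both depend only on the operator $D$, and for isometric $\gamma$ the first is the residue of \cite{SS}.

\begin{proposition}\label{prop:formula}
Let $z_0$ be a fixed point of $\gamma$ and $d\ge1$. For $A=\op a\in\Psi$ of any order,
\begin{equation}\label{formula}
\res_\gamma(UA)=\frac{\omega}{(2\pi)^{d/2}}\sum_{k,l\ge0}\frac1{k!\,l!}\int_{\mathbb S(F)}\cL^k\,(z_0\cdot\nabla)^l\,a_{2k+l-d}\;d\theta.
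\end{equation}
The sum is finite, $\mathbb S(F)$ is the unit sphere of $F$, and $df=t^{d-1}dt\,d\theta$.
\end{proposition}

\begin{proof}
In the isotropic case $\iota_0$ parametrizes $F$ and $\iota_1=z_0$. Collect the terms of degree $-d$ in \eqref{Rexp}.
\end{proof}

For unitary $g$, \cite[Theorem 5.3]{SS} gives a closed formula for operators of order $-d$, where only $k=l=0$ occurs, and a procedure for higher orders.

If $\Fix\gamma$ is a line, then $\mathbb S(F)=\{f_+,f_-\}$. We denote the contributions of these two points to \eqref{formula} by $\res^\pm_\gamma$, so that $\res_\gamma=\res_\gamma^++\res_\gamma^-$. Let $\chi_\pm\in S^0_\cl$ be symbols which, for large $|z|$, equal $1$ in a conic neighborhood of $f_\pm$ and $0$ in one of $f_\mp$. Since \eqref{formula} and the expansion in (W1) are local,
\begin{equation}\label{ends}
\res^\pm_\gamma D=\res_\gamma(D\op\chi_\pm).
\end{equation}

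\begin{theorem}\label{thm:twisted}
A basis of $\cT_\gamma$ is given by
\begin{enumerate}
\item $\res_\gamma$, if $\dim\Fix\gamma\ge2$;
\item $\res_\gamma^+$ and $\res^-_\gamma$, if $\Fix\gamma$ is a line;
\item $\TR_\gamma$, if $\gamma$ has at most one fixed point.
\end{enumerate}
Every $D\in\Psi_\gamma$ annihilated by $\cT_\gamma$ has the form $\sum_{j=1}^{2n}[\op z_j,D_j]$ with $D_j\in\Psi_\gamma$.
\end{theorem}

\begin{proof}
{\em Step} 1. The listed functionals are twisted traces. Let $D=UA$ and $B\in\Psi$. For large $K$,
$$\Tr(BD(H_0+\tau)^{-K})=\Tr(UA(H_0+\tau)^{-K}B);$$
this is clear if $A(H_0+\tau)^{-K}$ is replaced by a smoothing operator, and it follows in general by density. By Lemma \ref{lem:C}(b), the symbol $q$ of $A(H_0+\tau)^{-K}B$ lies in a class $\cC^{s,K}$, and $\op q_{[0]}=AB$. Comparing coefficients by Proposition \ref{prop:gen} or \eqref{gen2}, we get $\res_\gamma(BD)=\res_\gamma(DB)$, and in case (c) $\TR_\gamma(BD)=\TR_\gamma(DB)$.

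Next, by \eqref{egorov},
\begin{equation}\label{comm}
[U\op a,\op b]=U\op\big(a\#b-(b\circ\gamma)\#a\big).
\end{equation}
In case (b), locality therefore gives
$$\res_\gamma^\pm[U\op a,\op b]=\res_\gamma[U\op(\chi_\pm a),\op b]=0.$$
In (a) and (b) the functionals are linearly independent, as \eqref{formula} shows for operators of order $-d$. In (c), $\TR_\gamma$ equals $\Tr$ on $\Psi^{-\infty}$, so it is nonzero.

It remains to prove that $\sum_j[\op z_j,\Psi_\gamma]$ has codimension at most $2$ in case (b), and at most $1$ otherwise.

{\em Step} 2. A normal form for the commutators. For a complex linear form $b$ on $V$, the symbol on the right of \eqref{comm} is
$$P_ba=(b-b\circ\gamma)\,a+\frac1{2i}\{a,b+b\circ\gamma\}.$$
Thus $P_b$ lies in the space $\mathcal P$ of operators $\partial_v+l$ with $v\in V\otimes\C$ and $l$ affine. If $P_b=0$, then $b\circ g=b=-b\circ g$, so $b=0$. Hence the $P_b$ form a space of dimension $2n$.

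Let $\cG a=(e^\cL a)(z_0+\cdot)$, with $z_0$ as in Proposition \ref{prop:trace}. By Lemma \ref{lem:gauss} and Taylor's formula, $\cG$ is a bijection of $S_\cl$ and of $\scrS(V)$. Conjugation by $\cG$ preserves $\mathcal P$, since $e^\cL le^{-\cL}=l+[\cL,l]$ and $[\cL,l]$ is a constant vector field. Write $\cG P_b\cG^{-1}=\partial_v+l$. The operator trace vanishes on commutators with smoothing operators, so \eqref{exact} implies
$$\int_Fe^{i\sigma(w,f)}(\partial_va+la)(f)\,df=0\qquad\text{for all }a\in\scrS(V).$$
Testing with functions that vanish on $F$, we find $v\in F\otimes\C$. Integration by parts then gives $l|_F=i\sigma(w,v)$. The operators in $\mathcal P$ with these two properties form a space of dimension $2n$. Consequently, the operators $\cG P_b\cG^{-1}$ make up exactly the span of
\begin{equation}\label{span}
\partial_v+i\sigma(w,v),\ v\in F,\qquad\text{and the linear forms vanishing on }F.
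\end{equation}

{\em Step} 3. Reduction to $F$. Write $z=(f,y)\in F\oplus F^\perp$. Let $\psi(z)=\psi_0(|y|^2/\langle f\rangle^2)$, where $\psi_0\in C_c^\infty(\R)$ equals $1$ near $0$. Every $a\in S_\cl(F)$ has the classical extension $\psi(z)a(f)$. If $a\in S_\cl$ vanishes on $F$, then
$$a=\sum_ky_k\Big(\frac{y_k}{|y|^2}(1-\psi)a+\psi\int_0^1(\partial_{y_k}a)(f,ty)\,dt\Big).$$
The expressions in brackets are classical symbols, because $|y|\ge c\langle z\rangle$ on the support of $1-\psi$ and $\langle f\rangle\ge c\langle z\rangle$ on that of $\psi$. By \eqref{span}, the codimension in question is therefore the dimension of
$$\mathcal Q=S_\cl(F)\Big/\sum_{v\in F}\big(\partial_v+i\sigma(w,v)\big)S_\cl(F).$$

{\em Step} 4. The dimension of $\mathcal Q$. If $d=0$, then $\mathcal Q=\C$. Let $d\ge1$. Recall that a Schwartz function on $F$ with integral zero is a sum of derivatives of Schwartz functions; this is Hadamard's lemma for its Fourier transform.

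Suppose that $\gamma$ has no fixed point, and take $f_0\in F$ with $\sigma(w,f_0)=1$. Asymptotic summation of $-i\sum_k(i\partial_{f_0})^ka$ shows that $\partial_{f_0}+i$ is surjective on $S_\cl(F)$ modulo $\scrS(F)$. A function $a\in\scrS(F)$ with $\int e^{i\sigma(w,f)}a\,df=0$ is zero in $\mathcal Q$, by the fact just recalled. So $\dim\mathcal Q\le1$.

Suppose that $\gamma$ has a fixed point. Then $\mathcal Q$ is the space of classical symbols modulo derivatives, and we argue as in \cite{FGLS,LN}. Use orthonormal coordinates on $F$. If $a$ is homogeneous of degree $k\ne-d$, then $(k+d)a=\sum\partial_j(f_ja)$. If $k=-d$, $d\ge2$, and $a$ has mean zero on the sphere, solve $\Delta_{\mathbb S}\varphi=a$ there; then $a=\Delta(|f|^{2-d}\varphi(f/|f|))$. By asymptotic summation, a classical symbol is thus a sum of derivatives modulo $\scrS(F)$ as soon as its component of degree $-d$ has mean zero ($d\geq2$) or vanishes ($d=1$). Finally, $\sum\partial_j(\chi f_j|f|^{-d})$ has compact support and nonzero integral, so all of $\scrS(F)$ is zero in $\mathcal Q$. Hence $\dim\mathcal Q\le1$ for $d\ge2$, and $\dim\mathcal Q\le2$ for $d=1$.
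\end{proof}

\begin{lemma}\label{lem:conj}
Let $U_\eta$ quantize an affine symplectic map $\eta$, and let $D\in\Psi_\gamma$. Then
$$\res_{\eta\gamma\eta^{-1}}(U_\eta DU_\eta^{-1})=\res_\gamma D,$$
and likewise for $\TR$ if $\gamma$ has at most one fixed point. If $\Fix\gamma$ is a line and $\eta$ commutes with $\gamma$, then conjugation by $U_\eta$ fixes or exchanges $\res^+_\gamma$ and $\res^-_\gamma$, according as $\eta$ preserves or reverses the orientation of the line.
\end{lemma}

\begin{proof}
We have $\Tr(U_\eta DU_\eta^{-1}(H_0+\tau)^{-K})=\Tr(D(H'+\tau)^{-K})$, where $H'=U_\eta^{-1}H_0U_\eta$ has order $2$ and satisfies \eqref{ell}. The first two claims follow from Theorem \ref{thm:main}. Together with \eqref{ends} they give
$$\res^\pm_\gamma(U_\eta DU_\eta^{-1})=\res_\gamma(D\op(\chi_\pm\circ\eta)).$$
The symbol $\chi_\pm\circ\eta$ has the defining property of $\chi_\pm$ if $\eta$ preserves the orientation, and that of $\chi_\mp$ otherwise.
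\end{proof}

Now let $G$ be any group of affine symplectic maps. The twisted crossed product $\Psi\rtimes G$ is the external direct sum $\bigoplus_{\gamma\in G}\Psi_\gamma$, with multiplication given by composition. The algebra $\scrA_G=\sum_{\gamma\in G}\Psi_\gamma$ of operators on $\scrS(\R^n)$ is a quotient of it. The two differ for $G\neq\{1\}$, since the $\Psi_\gamma$ have $\Psi^{-\infty}$ in common. This is the only overlap:

\begin{lemma}\label{lem:faithful}
If a finite sum $\sum D_\gamma$ with $D_\gamma\in\Psi_\gamma$ is smoothing, then each $D_\gamma$ is smoothing.
\end{lemma}

\begin{proof}
After multiplying by the inverse of a quantization, it suffices to treat $D_1$. For $B\in\Psi$, the coefficient of $\tau^{-K}\ln\tau$ in $\Tr(\sum D_\gamma B(H_0+\tau)^{-K})$ vanishes, so that $\sum\res_\gamma(D_\gamma B)=0$. If $\gamma\ne1$, then either $\res_\gamma=0$ or $\ker(g-1)$ is a proper subspace of $V$. Let $Z$ be the union of the finitely many proper subspaces arising in this way.

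Suppose that $D_1$ is not smoothing, and let $a_k$ be the highest nonzero homogeneous component of its symbol. Choose a smooth $\varphi\ge0$ on $V\setminus0$, homogeneous of degree $0$ and supported off $Z$, with $\varphi a_k\not\equiv0$. Take $B=\op(\chi\varphi\,\bar a_k|z|^{-2k-2n})$. By \eqref{formula}, $\res_\gamma(D_\gamma B)=0$ for $\gamma\ne1$, whereas $\res_1(D_1B)=(2\pi)^{-n}\int\varphi|a_k|^2d\theta>0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:traces}
Let $G$ be any group of affine symplectic transformations of $T^*\R^n$.
\begin{enumerate}
\item The space of traces on $\Psi\rtimes G$ is the direct product, over the conjugacy classes $\langle\gamma\rangle$ of $G$, of the spaces $\cT_{\langle\gamma\rangle}$ of traces supported on $\bigoplus_{\eta\in\langle\gamma\rangle}\Psi_\eta$.
\item If $\Fix\gamma$ is a line whose orientation is preserved by the centralizer of $\gamma$ in $G$, then $\cT_{\langle\gamma\rangle}$ is two-dimensional. It has a basis whose restrictions to $\Psi_\gamma$ are $\res_\gamma^+$ and $\res_\gamma^-$.
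\item In all other cases $\cT_{\langle\gamma\rangle}$ is one-dimensional. It is spanned by
$$(D_\eta)\mapsto\sum_{\eta\in\langle\gamma\rangle}\res_\eta D_\eta\qquad\text{or}\qquad(D_\eta)\mapsto\sum_{\eta\in\langle\gamma\rangle}\TR_\eta D_\eta,$$
according as $\gamma$ has more than one fixed point or not.
\item The space of traces on $\scrA_G$ is the direct product of those $\cT_{\langle\gamma\rangle}$ for which $\gamma$ has more than one fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
The crossed product is generated by $\Psi$ and quantizations $U_\eta$, $\eta\in G$. In view of the identity $[XY,Z]=[X,YZ]+[Y,ZX]$, a functional $t=(t_\gamma)$ is a trace if and only if it vanishes on commutators with these generators. This means that
$$t_\gamma\in\cT_\gamma\quad\text{and}\quad t_{\eta\gamma\eta^{-1}}(U_\eta DU_\eta^{-1})=t_\gamma(D)\qquad(\gamma,\eta\in G,\ D\in\Psi_\gamma).$$
These conditions do not couple different conjugacy classes, which gives (a). They also identify $\cT_{\langle\gamma\rangle}$ with the subspace of $\cT_\gamma$ fixed by the centralizer of $\gamma$. So (b) and (c) follow from Theorem \ref{thm:twisted} and Lemma \ref{lem:conj}.

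The traces listed in (d) vanish on $\bigoplus_\gamma\Psi^{-\infty}$. By Lemma \ref{lem:faithful} they descend to $\scrA_G$. Conversely, let $t$ be a trace on $\scrA_G$. Its restriction to $\Psi$ is a multiple of $\res_1$ by Theorem \ref{thm:twisted}(a), so $t$ vanishes on $\Psi^{-\infty}$. Since $\TR_\gamma$ does not vanish on $\Psi^{-\infty}\subset\Psi_\gamma$, we must have $t|_{\Psi_\gamma}=0$ whenever $\gamma$ has at most one fixed point.
\end{proof}

\begin{example}
Let $n=1$. If $G\cong\Z$ is generated by the shear of Example \ref{ex:shear}, then every nontrivial element supports two independent traces on $\scrA_G$. For the generator, with $A=\op a$,
$$\res^\pm_\gamma(e^{ix^2/2}A)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\sum_{k\ge0}\frac{(i/2)^k}{k!}\,\partial_x^{2k}a_{2k-1}(0,\pm1).$$
If $G={\rm SL}(2,\Z)$, then the central element $-1$ reverses every line through the origin. So $\scrA_G$ carries exactly one trace, up to multiples, for each unipotent conjugacy class, the identity included, and none for the other classes.
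\end{example}

\section{Appendix}

\subsection*{Symbols with an expansion in the parameter}
We return to general $M$ and $E$. The class below retains one feature of the weakly parametric symbols of Grubb and Seeley, namely the expansion at infinity in \cite[Theorem 1.12]{GS1}. The parameter $\tau$ ranges over $\Sigma_R$ for a sufficiently large $R\ge1$.

\begin{definition}\label{def:W}
Let $s\in\C$ and $K\in\N_0$. A family $q(\tau)$ belongs to $W^{s,K}$ if there are symbols $q_{[j]}\in S^{s+j\fm}$ such that, for every $J\ge0$,
$$\tau^{K+J}\Big(q(\tau)-\sum_{j<J}q_{[j]}\tau^{-K-j}\Big)\quad\text{is bounded in }S^{s+J\fm}.$$
The class $W^{s,K}(\R^d)$ is defined in the same way.
\end{definition}

\begin{lemma}\label{lem:W}
{\rm(a)} A linear map that is continuous from $S^t$ to $S^{t-c}$, or to $S^{t-c}(\R^d)$, for all $t$ takes $W^{s,K}$ to the corresponding class $W^{s-c,K}$. It acts termwise on the coefficients.

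{\rm(b)} A bilinear map that is continuous from $S^t\times S^{t'}$ to $S^{t+t'-c}$ for all $t,t'$ takes $W^{s,K}\times W^{s',K'}$ to $W^{s+s'-c,K+K'}$. The coefficients are given by the Cauchy product.
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), expand the first factor to order $J$, and in the resulting $j$-th term expand the second factor to order $J-j$.
\end{proof}

\subsection*{The symbol of the resolvent}
Let $\tilde h=\chi h_\fm$ and $r=(\tilde h+\tau)^{-1}$. By \eqref{ell}, homogeneity and compactness, $|r|\le C(\Lambda^\fm+|\tau|)^{-1}$; on $\rho\le1$ use that $\tilde h(z)$ is either zero or a value of $h_\fm$. From $\partial r=-r(\partial\tilde h)r$ we deduce
\begin{equation}\label{rest}
|\partial^\alpha r|\le C_\alpha(\Lambda^\fm+|\tau|)^{-1}\Lambda^{-M\cdot\alpha}.
\end{equation}
So $\tau r$ is bounded in $S^0$ and $r$ is bounded in $S^{-\fm}$. The identity
\begin{equation}\label{geom}
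r=\sum_{j<J}(-\tilde h)^j\tau^{-1-j}+\tau^{-J}(-\tilde h)^Jr
\end{equation}
now shows that $r\in W^{0,1}\cap W^{-\fm,0}$.

\begin{definition}\label{def:C}
A family is \emph{elementary of type $(s,K)$} if it is a finite sum of products $b_0rb_1r\cdots rb_l$ with $l\ge K$. Here the $b_i$ are smooth, independent of $\tau$, and homogeneous on $\rho\ge1$, with degrees adding up to $s+(l-K)\fm$. We write $q\in\cC^{s,K}$ if there are elementary families $e_j$ of type $(s-j,K)$ such that
$$q-\sum_{j<N}e_j\in W^{s-N,K}\quad\text{for all }N\geq0.$$
We call $e_0$ the leading term of $q$.
\end{definition}

For example, $S^s_\cl\subset\cC^{s,0}$ and $r\in\cC^{0,1}\cap\cC^{-\fm,0}$.

\begin{lemma}\label{lem:C}
{\rm(a)} Let $e$ be elementary of type $(s,K)$. Then $e\in W^{s,K}$, and $\partial^\alpha e$ is elementary of type $(s-M\cdot\alpha,K)$. For $\rho(z)\ge1$ and $t\ge1$,
$$e(\delta_tz,t^\fm\tau)=t^{s-K\fm}e(z,\tau),\qquad e_{[j]}(\delta_tz)=t^{s+j\fm}e_{[j]}(z).$$

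{\rm(b)} $\cC^{s,K}\#\,\cC^{s',K'}\subset\cC^{s+s',K+K'}$, and the leading terms multiply pointwise.

{\rm(c)} If $q\in\cC^{s,K}$, then $q_{[j]}\in S_\cl^{s+j\fm}$. For $0\le\nu\le K$, the family $|\tau|^{K-\nu}q$ is bounded in $S^{s-\nu\fm}$.
\end{lemma}

\begin{proof}
(a) Regard $K$ of the factors $r$ as elements of $W^{0,1}$ and the others as elements of $W^{-\fm,0}$, and apply Lemma \ref{lem:W}(b). The remaining claims follow from $\partial r=-r(\partial\tilde h)r$ and the homogeneity of the factors.

(b) Pointwise products of elementary families are elementary, and their types add. So each term of the expansion in (W1) is a sum of elementary families. The remainders are covered by Lemma \ref{lem:W}(b).

(c) The first claim follows from (a). The second holds for elementary families by \eqref{rest}, since $(\Lambda^\fm+|\tau|)^{-K}\le\Lambda^{-\nu\fm}|\tau|^{\nu-K}$. It holds for a remainder in $W^{s-N,K}$ once $N\ge K\fm$.
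\end{proof}

\begin{theorem}\label{thm:param}
For $R$ large and $\tau\in\Sigma_R$, the operator $H+\tau$ is invertible. If $A=\op a\in\Psi^\fa_\cl$ and $K\ge1$, then $A(H+\tau)^{-K}=\op q(\tau)$ with $q\in\cC^{\fa,K}$. The leading term of $q$ is $\chi a_\fa r^K$, and $\op q_{[j]}=\binom{-K}jAH^j$.
\end{theorem}

\begin{proof}
We have $(h+\tau)\#r=1-\varepsilon$ with $\varepsilon=\tilde hr-h\#r$. By Lemma \ref{lem:C}(b),
$$\varepsilon\in\cC^{-1,0}\cap\cC^{\fm-1,1}.$$
Lemma \ref{lem:C}(c) with $\nu=\max\{0,1-1/\fm\}<1$ shows that $\varepsilon\to0$ in $S^0$ as $\tau\to\infty$. Hence $P=\op\varepsilon$ has norm at most $\frac12$ on $L^2$ if $R$ is large.

We claim that the symbol of $(1-P)^{-1}$ is bounded in $S^0$. Write
$$(1-P)^{-1}=\sum_{k<2N}P^k+B_N,\qquad B_N=P^N(1-P)^{-1}P^N.$$
The symbol of $P^N$ is bounded in $S^{-N}$. For any given $l$, the operators $H_0^lB_NH_0^l$ are therefore uniformly bounded on $L^2$ once $N$ is large. Expansion in Hermite functions shows that each Schwartz seminorm of the symbol of an operator $B$ is bounded by $C\|H_0^lBH_0^l\|$ for some $l$. So each seminorm in $S^0$ of the symbol of $(1-P)^{-1}$ is bounded, as claimed.

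Thus $\op(r)(1-P)^{-1}$ is a right inverse of $H+\tau$. A left inverse is obtained in the same way. Hence $(H+\tau)^{-1}=\op p$, where $\tau p$ is bounded in $S^0$. The operator analog of \eqref{geom},
$$(H+\tau)^{-1}=\sum_{j<J}(-H)^j\tau^{-1-j}+\tau^{-J}(-H)^J(H+\tau)^{-1},$$
gives $p\in W^{0,1}$ with $\op p_{[j]}=(-H)^j$. Finally,
$$p=\sum_{k<N}r\#\varepsilon^{\#k}+p\#\varepsilon^{\#N},$$
where $r\#\varepsilon^{\#k}\in\cC^{-k,1}$ and $p\#\varepsilon^{\#N}\in W^{-N,1}$. Therefore $p\in\cC^{0,1}$, with leading term $r$. The statements on $q=a\#p^{\#K}$ follow from Lemmas \ref{lem:W}(b) and \ref{lem:C}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLS} J. Alev, M. Farinati, T. Lambre, and A. Solotar. Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini. {\em J. Algebra} 232 (2000), 564--577.

\bibitem{AP} A.-M. Aubert and T. Przebinda. A reverse engineering approach to the Weil representation. {\em Cent. Eur. J. Math.} 12 (2014), 1500--1585.

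\bibitem{BN} P. Boggiatto and F. Nicola. Non-commutative residues for anisotropic pseudo-differential operators in $\R^n$. {\em J. Funct. Anal.} 203 (2003), 305--320.

\bibitem{Da} S. Dave. An equivariant noncommutative residue. {\em J. Noncommut. Geom.} 7 (2013), 709--735.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand. {\em Spectral Asymptotics in the Semi-Classical Limit}. Cambridge University Press, 1999.

\bibitem{DG} J. J. Duistermaat and V. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. {\em Invent. Math.} 29 (1975), 39--79.

\bibitem{FGLS} B. Fedosov, F. Golse, E. Leichtnam, and E. Schrohe. The noncommutative residue for manifolds with boundary. {\em J. Funct. Anal.} 142 (1996), 1--31.

\bibitem{dG} M. de Gosson. On the Mehlig--Wilkinson representation of metaplectic operators. arXiv:math/0411453.

\bibitem{Gr} G. Grubb. A resolvent approach to traces and zeta Laurent expansions. {\em Contemp. Math.} 366 (2005), 67--93.

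\bibitem{GS1} G. Grubb and R. Seeley. Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems. {\em Invent. Math.} 121 (1995), 481--529.

\bibitem{GS2} G. Grubb and R. Seeley. Zeta and eta functions for Atiyah--Patodi--Singer operators. {\em J. Geom. Anal.} 6 (1996), 31--77.

\bibitem{Gu1} V. Guillemin. A new proof of Weyl's formula on the asymptotic distribution of eigenvalues. {\em Adv. Math.} 55 (1985), 131--160.

\bibitem{Gu2} V. Guillemin. Residue traces for certain algebras of Fourier integral operators. {\em J. Funct. Anal.} 115 (1993), 391--417.

\bibitem{HS} T. Hartung and S. Scott. A generalized Kontsevich--Vishik trace for Fourier integral operators and the Laurent expansion of $\zeta$-functions. arXiv:1510.07324.

\bibitem{H} L. H\"ormander. {\em The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{Ho} R. Howe. On the character of Weil's representation. {\em Trans. Amer. Math. Soc.} 177 (1973), 287--298.

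\bibitem{KV} M. Kontsevich and S. Vishik. Geometry of determinants of elliptic operators. In {\em Functional Analysis on the Eve of the 21st Century, Vol.~1}, Progr. Math. 131, Birkh\"auser, 1995, 173--197.

\bibitem{Le} M. Lesch. On the noncommutative residue for pseudodifferential operators with log-polyhomogeneous symbols. {\em Ann. Global Anal. Geom.} 17 (1999), 151--187.

\bibitem{LN} M. Lesch and C. Neira Jim\'enez. Classification of traces and hypertraces on spaces of classical pseudodifferential operators. {\em J. Noncommut. Geom.} 7 (2013), 457--498.

\bibitem{Pe} D. Perrot. Local index theory for certain Fourier integral operators on Lie groupoids. arXiv:1401.0225.

\bibitem{Pi} G. Pinczon. On two theorems about symplectic reflection algebras. arXiv:math/0612690.

\bibitem{SS1} A. Savin and E. Schrohe. Local index formulae on noncommutative orbifolds and equivariant zeta functions for the affine metaplectic group. arXiv:2008.11075.

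\bibitem{SS2} A. Savin and E. Schrohe. Trace expansions and equivariant traces on an algebra of Fourier integral operators on $\R^n$. arXiv:2204.05363.

\bibitem{SS} A. Savin and E. Schrohe. Noncommutative residues, equivariant traces, and trace expansions for an operator algebra on $\R^n$. arXiv:2303.14171. Statements are quoted from the arXiv version of March 2023.

\bibitem{Se} R. Seeley. Complex powers of an elliptic operator. {\em Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem{Sh} M. Shubin. {\em Pseudodifferential Operators and Spectral Theory}. Second edition, Springer, 2001.

\bibitem{Wo} M. Wodzicki. Noncommutative residue. I. Fundamentals. In {\em Lecture Notes in Math.} 1289, Springer, 1987, 320--399.

\end{thebibliography}

\end{document}
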